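# Relations among sines and a strengthening of Stickelberger's theorem

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. Preliminaries
3. The principal objects of study
4. Square roots of Gauss sum monomials
5. The index of $S^\epsilon$

**Notation** We write $\zeta_n:=e^{2\pi i/n}$ and $G_n:=\mathrm{Gal}(\mathbf Q(\zeta_n)/\mathbf Q)$. For $t$ prime to $n$, the element $\sigma_t\in G_n$ raises $\zeta_n$ to the power $t$. Complex conjugation is denoted $c$. The representative of $x\in\mathbf Q/\mathbf Z$ in $[0,1)$ is denoted $\langle x\rangle$. The letters $p$ and $q$ stand for primes, and $\omega(d)$ is the number of distinct primes dividing $d$.

# 1 Introduction

Fix an integer $m>2$ with $m\not\equiv2\bmod4$. Put $r:=\omega(m)$, $K:=\mathbf Q(\zeta_m)$ and $R:=\mathbf Z[G_m]$, and let $R^-\subset R$ be the annihilator of $1+c$. Given a formal integral combination $a=\sum a_x[x]$ of nonzero elements $x\in\frac1m\mathbf Z/\mathbf Z$, the associated *Stickelberger element* and *sine monomial* are

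$$\theta(a):=\sum_{\sigma_t\in G_m}\ \sum_x a_x\left(\langle tx\rangle-\tfrac12\right)\sigma_t^{-1},\qquad \sin a:=\prod_x\left(2\sin\pi\langle x\rangle\right)^{a_x}.$$

The elements $\theta(a)$ having integral coefficients form an ideal $S\subseteq R^-$, the minus part of the *Stickelberger ideal*. Stickelberger's theorem says that $S$ annihilates the class group of $K$.

Let $h=h^+h^-$ be the class number of $K$, factored as usual. Let $E^+$ be the group of real units of $K$ and $C^+$ the subgroup of real circular units. Extending formulas of Kummer and Iwasawa [8], Sinnott [13] proved that

$$[E^+:C^+]=2^{b}h^+,\qquad [R^-:S]=2^{s}h^-, \tag{1}$$

where $b=s=0$ if $r=1$, and otherwise $b=2^{r-2}+1-r$ and $s=2^{r-2}-1$. The powers of 2 come from the sign-cohomology of the universal ordinary distribution.

The same cohomology governs the relations $\sin a=1$. Bass [3] showed that some multiple of each such relation follows from the reflection and multiplication formulas for the sine. Ennola [6] found relations that do not themselves follow from those formulas, and Schmidt [11] counted them.

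In this paper we show that every relation among sines produces an annihilator of the class group. More precisely, *if*

$$\sin a\in\mathbf Q\qquad\text{and}\qquad\sum_x a_x\left(\langle x\rangle-\tfrac12\right)\in2\mathbf Z,$$

*then $\frac12\theta(a)$ has integral coefficients and annihilates the class group of $K$* (Proposition 3.2.1 and Theorem 4.3.1). Stickelberger's theorem is the case in which $a$ is a combination of the reflection relations $[x]-[-x]$. Relations of Ennola's type give annihilators outside $S$.

The elements $\frac12\theta(a)$ so obtained form an ideal $S^\epsilon\supseteq S$. We prove that $S^\epsilon/S$ is a vector space over $\mathbf Z/2\mathbf Z$ of dimension $2^{r-1}-r$ (Theorem 5.1.1). Thus, once three primes ramify in $K$, the ideal $S$ is never the whole annihilator in $R^-$ of the class group. The enlargement is exactly what is needed to cancel both powers of 2 in (1): *for every $m$ one has*

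$$h=[E^+:C^+]\cdot[R^-:S^\epsilon]$$

(Theorem 5.2.1).

We obtain the new annihilators by proving that the corresponding products of Gauss sums are squares up to roots of unity. The tool is Anderson's double complex [1]. A relation among sines extends to a cycle of that complex, and the Galois conjugates of this cycle differ from it by cycles of an acyclic subcomplex. Evaluating Gauss sums on bounding chains gives a Galois cocycle, and Hilbert's Theorem 90 supplies the square root. The Davenport–Hasse formula is a distribution relation only up to a root of unity; the higher syzygies recorded in the double complex let us correct for this.

The idea of using the acyclic subcomplex to control the Galois action is due to Das [5]. He, Seo [12] and Anderson [2] applied it in the opposite direction, passing from algebraic $\Gamma$-monomials to square roots of sine monomials. Our notation $S^\epsilon$ alludes to [2]. The closest earlier work on annihilators known to us is that of Greither and Kučera [7], who went beyond the Stickelberger ideal at odd primes for certain imaginary abelian fields. Our results concern only the prime 2 and the base field $\mathbf Q$, and we do not claim that $S^\epsilon$ is the whole annihilator.

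# 2 Preliminaries

## 2.1 The universal ordinary distribution

Let $\mathcal A$ be the free abelian group on symbols $[x]$ with $x\in\mathbf Q/\mathbf Z$. Let $\mathcal A(n)$ be the span of the symbols with $nx=0$, on which $G_n$ acts by $\sigma_t[x]:=[tx]$. Put

$$X_q[x]:=\sum_{qy=x}[y].$$

Let $U(n)$ be the quotient of $\mathcal A(n)$ by the elements $(1-X_q)[x]$ with $q\mid n$ and $x\in\frac qn\mathbf Z/\mathbf Z$, and put $U:=\varinjlim U(n)$. We use the following results of Kubert [9] (see also [1, §1]): the group $U(n)$ is free abelian, the $G_n$-module $U(n)\otimes\mathbf Q$ is isomorphic to $\mathbf Q[G_n]$, and $U(n)\to U$ is injective.

For a group $V$ on which $c$ acts, put

$$V^-:=\ker(1+c),\qquad H(V):=V^-/(1-c)V.$$

We say that $a\in\mathcal A$ is *odd in $U$* if its image belongs to $U^-$.

## 2.2 The complex $\mathcal C$

Let $\mathcal C$ be the free abelian group on symbols $[x,d,n]$, where $x\in\mathbf Q/\mathbf Z$, $d$ is a squarefree positive integer, and $n\in\mathbf Z$. We assign to $[x,d,n]$ the degree $\omega(d)+n$, and we define $[a,d,n]$ for $a\in\mathcal A$ by linearity. If $q_1<\dots<q_j$ are the prime factors of $d$, put

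$$D[a,d,n]:=\sum_{i=1}^j(-1)^{i-1}\bigl[(1-X_{q_i})a,\ d/q_i,\ n\bigr]+(-1)^j\bigl[(1+(-1)^nc)a,\ d,\ n-1\bigr].$$

Then $(\mathcal C,D)$ is the total complex of the double complex $\mathcal{SK}$ of [1, §5.3].

The terms with $d=1$ in a chain of degree $n$ add up to $[a,1,n]$ for a unique $a\in\mathcal A$, which we call the *leading term* of the chain. If $v$ is a chain of degree 1 whose terms with $\omega(d)\le1$ are $[e,1,1]+\sum_q[e_q,q,0]$, then $Dv$ has leading term

$$(1-c)e+\sum_q(1-X_q)e_q. \tag{2}$$

The following is proved in [1, §5.3].

**Proposition 2.2.1**

*(I) Passage to leading terms induces an isomorphism $H_0(\mathcal C)\to H(U)$.*

*(II) The coefficients modulo 2 of the symbols $[0,d,-\omega(d)]$ with $\omega(d)$ odd define an isomorphism*

$$H_0(\mathcal C)\to\bigoplus_{\omega(d)\ \mathrm{odd}}\mathbf Z/2\mathbf Z.$$

*(III) The map $H(U(m))\to H(U)$ is injective, and its image corresponds to the sum of the summands with $d\mid m$.*

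In view of (I) and (2), every $a\in\mathcal A$ that is odd in $U$ is the leading term of a cycle of degree 0.

For a positive integer $M$, let $\mathcal C(M)$ be the span of the symbols $[x,d,n]$ with $d\mid M$ and $x\in\frac dM\mathbf Z/\mathbf Z$. Let $\mathcal C'(M)\subset\mathcal C(M)$ be the span of those with $x\ne0$. Both are subcomplexes on which $G_M$ acts, and $\mathcal C$ is the union of the $\mathcal C(M)$. The action of $G_M$ on $\mathcal C(M)/\mathcal C'(M)$ is trivial. We need a finite level form of an argument from [1, §4.4].

**Lemma 2.2.2** *If $4\mid M$, then $\mathcal C'(M)$ is acyclic.*

**Proof** Let $\mathcal C''\subset\mathcal C'(M)$ be the subcomplex spanned by the symbols with $2x\neq0$. It has a finite filtration by $\omega(d)$. The graded pieces are sums of complexes whose differentials are alternately $\pm(1+c)$ and $\pm(1-c)$, acting on a free $\mathbf Z[\{1,c\}]$-module. Hence $\mathcal C''$ is acyclic.

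The quotient $\mathcal C'(M)/\mathcal C''$ has as basis the symbols $[\frac12,d,n]$. All squarefree $d\mid M$ occur, because $M/d$ is even. Modulo symbols with $2x\ne0$ we have $X_2[\frac12]\equiv0$, and $X_q[\frac12]\equiv[\frac12]$ for odd $q$. Consequently the map sending $[\frac12,d,n]$ to $[\frac12,2d,n]$ for odd $d$, and to $0$ for even $d$, is a contracting homotopy of the quotient. ⋄

## 2.3 Gauss sums

Let $M$ be a multiple of $8m$ and put $F:=\mathbf Q(\zeta_M)$. Let $p\equiv1\bmod2M$, and let $\mathfrak P$ be a prime of $F$ above $p$. For $x\in\frac1M\mathbf Z/\mathbf Z$, let $\chi_x:\mathbf F_p^\times\to F^\times$ be the character such that

$$\chi_x(u)\equiv u^{x(p-1)}\bmod\mathfrak P,$$

and put

$$g(x):=-\sum_{u\in\mathbf F_p^\times}\chi_x(u)^{-1}\zeta_p^u.$$

Note that $\chi_{x+y}=\chi_x\chi_y$ and $\chi_x(-1)=1$. We let $G_M$ act on $F(\zeta_p)$ fixing $\zeta_p$. For $u\in\mathbf F_p^\times$, let $\tau_u$ be the automorphism of $F(\zeta_p)/F$ with $\tau_u\zeta_p=\zeta_p^u$. The following facts are classical; see [4, Chaps. 1 and 11] or [10, Chaps. 1 and 2].

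**(G1)** One has $\sigma_tg(x)=g(tx)$ and $\tau_ug(x)=\chi_x(u)g(x)$.

**(G2)** For $x\neq0$ one has $g(x)g(-x)=p$, and every conjugate of $g(x)$ has absolute value $\sqrt p$.

**(G3)** (Davenport–Hasse) For $q\mid M$ and $y\in\frac1M\mathbf Z/\mathbf Z$,

$$\prod_{j=0}^{q-1}g\left(y+\tfrac jq\right)=\chi_{qy}(q)\,g(qy)\prod_{j=1}^{q-1}g\left(\tfrac jq\right).$$

**(G4)** (Stickelberger) The number $g(x)$ is a unit away from $p$. Its valuation above $\sigma_t^{-1}\mathfrak P$, normalized so that $p$ has valuation 1, is $\langle tx\rangle$.

## 2.4 Two remarks on abelian fields

**Lemma 2.4.1** *Let $N$ be a multiple of $m$. Every ideal class of $K$ contains a prime ideal lying above a prime $p\equiv1\bmod N$.*

**Proof** Let $L$ be the intersection of $\mathbf Q(\zeta_N)$ with the Hilbert class field of $K$. The abelian group $\mathrm{Gal}(L/\mathbf Q)$ is generated by its inertia groups. These have the same orders as those of $K/\mathbf Q$, so $[L:\mathbf Q]\le[K:\mathbf Q]$ and $L=K$. By Chebotarev's theorem, each ideal class therefore contains infinitely many primes of degree one that split completely in $\mathbf Q(\zeta_N)$. ⋄

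**Lemma 2.4.2** *Suppose that $\alpha\in K^\times$ has even valuation at every prime of $K$ and becomes a square in some cyclotomic field. Then $\alpha=\zeta\beta^2$ with $\beta\in K^\times$ and $\zeta$ a root of unity in $K$.*

**Proof** The field $L:=K(\sqrt\alpha)$ is abelian over $\mathbf Q$ and unramified over $K$ at all odd primes. The $q$-components of the Dirichlet characters of an abelian field form a group whose order is the ramification index of $q$ [14, Chap. 3]. For odd $q$ this group is thus the same for $L$ as for $K$. Hence $L\subseteq K(\zeta_{2^k})$ for some $k$.

If $4\mid m$, then $K(\zeta_{2^k})/K$ is cyclic, so $L\subseteq K(\sqrt{\zeta_m})$ and we are done. If $m$ is odd, then $\alpha$ is $\pm1$ or $\pm2$ times a square. The cases $\pm2$ are excluded by the hypothesis on valuations, since 2 is unramified in $K$. ⋄

# 3 The principal objects of study

## 3.1 The homomorphisms $B$ and $\sin$

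Define homomorphisms $B:\mathcal A\to\mathbf Q$ and $\sin:\mathcal A\to\mathbf R_{>0}^\times$ by

$$B[x]:=\langle x\rangle-\tfrac12,\qquad\sin[x]:=2\sin\pi\langle x\rangle\qquad(x\ne0),$$

together with $B[0]:=0$ and $\sin[0]:=1$. One has

$$B\circ c=-B,\qquad B\circ X_q=B,\qquad\sin\circ\,c=\sin,$$

$$\sin\bigl((1-X_q)[x]\bigr)=\begin{cases}1&\text{if }x\neq0,\\ 1/q&\text{if }x=0.\end{cases}$$

**Lemma 3.1.1** *Let $a\in\mathcal A(m)$ be the leading term of a cycle $z$ of degree 0. Let $n_q$ be the coefficient of $[0,q,-1]$ in $z$. Then for all $\sigma\in G_m$ one has*

$$\sin(\sigma a)=\prod_qq^{n_q/2}.$$

**Proof** Let $[a_q,q,-1]$ be the part of $z$ with $d=q$. The leading term of $Dz$ vanishes, that is,

$$(1+c)a+\sum_q(1-X_q)a_q=0.$$

Applying $\sin$, we get the formula for $\sigma=1$. In general, choose a multiple $M$ of $m$ with $z\in\mathcal C(M)$, lift $\sigma$ to $G_M$, and replace $z$ by $\sigma z$. This does not change the $n_q$. ⋄

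**Lemma 3.1.2** *Let $a\in\mathcal A(m)$ satisfy $\sin a\in\mathbf Q$, and assume that $[0]$ does not occur in $a$. Then $a$ is odd in $U$.*

**Proof** The positive rational number $\sin a$ is a unit away from $m$. Adding to $a$ multiples of the elements $(1-X_q)[0]$ with $q\mid m$, in which $[0]$ does not occur, we may assume that $\sin a=1$. By the theorem of Bass ([3], [6]; see [14, Chap. 8]), a positive multiple of $a$ is then a combination of elements $(1-c)[x]$ and $(1-X_q)[x]$. Hence the image of $(1+c)a$ in $U$ is torsion, and so is zero. ⋄

**Lemma 3.1.3** *Let $a\in\mathcal A(m)$ be odd in $U$. Then $\sin a\in\mathbf Q$ if and only if*

$$B(\sigma_ta)-tB(a)\in2\mathbf Z$$

*for all integers $t$ prime to $2m$.*

**Proof** For nonzero $x\in\frac1m\mathbf Z/\mathbf Z$ we have the identity

$$1-e^{2\pi ix}=e^{\pi iB[x]}\sin[x]$$

in $\mathbf Q(\zeta_{4m})$. Applying $\sigma_t\in G_{4m}$ and comparing with the identity for $tx$, we find by linearity that

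$$\sigma_t(\sin a)=e^{\pi i(B(\sigma_ta)-tB(a))}\sin(\sigma_ta).$$

But $\sin(\sigma_ta)=\sin a$ by Lemma 3.1.1. ⋄

## 3.2 The ideals $S$ and $S^\epsilon$

For $a\in\mathcal A(m)$ put

$$\theta(a):=\sum_{\sigma\in G_m}B(\sigma a)\sigma^{-1}\in\mathbf Q[G_m].$$

The map $\theta$ is $G_m$-equivariant, factors through $U(m)$, and satisfies $\theta\circ c=-\theta$. Put

$$S:=R\cap\theta(U(m)),\qquad S^\epsilon:=R\cap\tfrac12\theta(U(m)^-).$$

Both are ideals of $R$ contained in $R^-$. Since $\theta(e)=\frac12\theta((1-c)e)$, we have $S\subseteq S^\epsilon$.

**Remark** Sinnott [13] uses $\langle x\rangle$ in place of $B[x]$. The minus part of his ideal therefore consists of the integral elements $\theta(a)$ with $\sum_{x\ne0}a_x=0$. This is all of $S$. Indeed, if $m$ is even, the sum can be adjusted by means of $[\frac12]$, which $\theta$ kills. If $m$ is odd, integrality of $\theta(a)$ forces the sum to be even, and it can be adjusted by means of $[x]+[-x]$.

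The next result shows that $S^\epsilon$ is the ideal described in the introduction.

**Proposition 3.2.1**

*(I) If $a\in\mathcal A(m)$ is odd in $U$, then $\theta(a)\in2R$ if and only if $\sin a\in\mathbf Q$ and $B(a)\in2\mathbf Z$.*

*(II) One has*

$$S^\epsilon=\left\{\tfrac12\theta(a)\ \middle|\ a\in\mathcal A(m),\ \sin a\in\mathbf Q,\ B(a)\in2\mathbf Z\right\}.$$

**Proof** Every element of $G_m$ is of the form $\sigma_t$ with $t$ prime to $2m$, so (I) follows from Lemma 3.1.3. Deleting the symbol $[0]$ from $a$ affects none of $\theta(a)$, $B(a)$ and $\sin a$, so (II) follows from (I) and Lemma 3.1.2. ⋄

# 4 Square roots of Gauss sum monomials

## 4.1 Two cochains on $\mathcal C(M)$

Let $M$, $F$, $p$ and $\mathfrak P$ be as in §2.3. Define homomorphisms

$$\gamma:\mathcal A(M)\to F(\zeta_p)^\times,\qquad\nu:\mathcal A(M)\to\tfrac1M\mathbf Z/\mathbf Z$$

by

$$\gamma[0]:=1,\qquad\gamma[x]:=g(x)/g(\tfrac12)\quad(x\neq0),\qquad\nu(a):=B(a)\bmod\mathbf Z.$$

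By (G1) and (G2), and because integers prime to $M$ are odd, we have

$$\gamma(\sigma_ta)=\sigma_t\gamma(a),\quad\nu(\sigma_ta)=t\nu(a),\quad\gamma(ca)=\gamma(a)^{-1},\quad\tau_u\gamma(a)=\chi_{\nu(a)}(u)\gamma(a). \tag{3}$$

In particular, $\gamma(a)\in F$ whenever $B(a)\in\mathbf Z$.

By quadratic reciprocity every prime $q\mid M$ is a square modulo $p$. Choose $\rho_q\in\mathbf F_p^\times$ with $\rho_q^2=q$, and put

$$\eta_q(a):=\chi_{\nu(a)}(\rho_q)^{-1}\in F^\times.$$

The homomorphism $\eta_q$ is $G_M$-equivariant, satisfies $\eta_q(ca)=\eta_q(a)^{-1}$, and factors through $U(M)$.

**Lemma 4.1.1** *For $q\mid M$ and $x\in\frac qM\mathbf Z/\mathbf Z$ one has $\gamma((1-X_q)[x])=\eta_q([x])^2$.*

**Proof** Pairing $j$ with $q-j$, or using $\gamma[\frac12]=1$ if $q=2$, we get $\prod_{j=1}^{q-1}\gamma[j/q]=1$. This settles the case $x=0$. For $x\ne0$, it now follows from (G3) that $\gamma(X_q[x])=\chi_x(q)\gamma[x]$. Since $\chi_{1/2}(q)=1$, we have $\chi_x(q)=\chi_{\nu[x]}(q)=\eta_q([x])^{-2}$. ⋄

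Let $\phi$ and $\psi$ be the homomorphisms to $F(\zeta_p)^\times$, defined on the chains of $\mathcal C(M)$ of degree 0 and degree 1 respectively, such that

$$\phi[x,1,0]:=\gamma[x],\qquad\psi[x,1,1]:=\gamma[x],\qquad\psi[x,q,0]:=\eta_q([x]),$$

and taking the value 1 on all other symbols. Both are $G_M$-equivariant.

**Proposition 4.1.2**

*(I) For every chain $v\in\mathcal C(M)$ of degree 1, one has $\phi(Dv)=\psi(v)^2$.*

*(II) For every chain $v\in\mathcal C(M)$ of degree 2, one has $\psi(Dv)=1$.*

**Proof** It suffices to treat the case in which $v$ is a symbol.

(I) For $v=[x,1,1]$ we have $\phi(Dv)=\gamma((1-c)[x])=\gamma[x]^2$. For $v=[x,q,0]$ we have $\phi(Dv)=\gamma((1-X_q)[x])$, and Lemma 4.1.1 applies. For symbols with $\omega(d)\ge2$ both sides equal 1.

(II) For $v=[x,1,2]$ we have $\psi(Dv)=\gamma((1+c)[x])=1$. For $v=[x,q,1]$, Lemma 4.1.1 gives

$$\psi(Dv)=\gamma((1-X_q)[x])\cdot\eta_q((1-c)[x])^{-1}=1.$$

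For $v=[x,qq',0]$ with $q<q'$ we have

$$\psi(Dv)=\eta_{q'}((1-X_q)[x])\cdot\eta_q((1-X_{q'})[x])^{-1}=1,$$

because $\eta_q$ and $\eta_{q'}$ factor through $U(M)$. For symbols with $\omega(d)\geq3$, every term of $Dv$ is sent to 1 by $\psi$. ⋄

## 4.2 Extraction of the square root

**Theorem 4.2.1** *Let $a\in\mathcal A(m)$ be odd in $U$, and assume that $\theta(a)\in2R$. Then there exists a multiple $M$ of $8m$ with the following property. For every $p\equiv1\bmod2M$ and every prime $\mathfrak P$ of $\mathbf Q(\zeta_M)$ above $p$, one has*

$$\gamma(a)=\zeta\beta^2,\qquad(\beta)=\mathfrak p^{\theta(a)/2},$$

*where $\beta\in K^\times$, $\zeta$ is a root of unity in $K$, and $\mathfrak p$ is the prime of $K$ below $\mathfrak P$.*

**Proof** Choose a cycle $z$ of degree 0 with leading term $a$, and a multiple $M$ of $8m$ such that $z\in\mathcal C(M)$. Let $p$ and $\mathfrak P$ be given.

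Since $B(a)\in\mathbf Z$ and $a\in\mathcal A(m)$, it follows from (3) that $\gamma(a)\in K^\times$. Since $p$ splits completely in $F$, it follows from (G4) that

$$(\gamma(a))=\mathfrak p^{\theta(a)}. \tag{4}$$

In particular all valuations of $\gamma(a)$ are even. By Lemma 2.4.2, it remains to show that $\gamma(a)$ is a square in some cyclotomic field.

For each $\sigma\in G_M$, the cycle $\sigma z-z$ belongs to $\mathcal C'(M)$. By Lemma 2.2.2 there exists a chain $v_\sigma\in\mathcal C'(M)$ of degree 1 such that

$$Dv_\sigma=\sigma z-z.$$

Put $u_\sigma:=\psi(v_\sigma)$. By Proposition 4.1.2(I),

$$u_\sigma^2=\phi(\sigma z-z)=\sigma\gamma(a)/\gamma(a). \tag{5}$$

We claim that $u_\sigma\in F^\times$. Let $e_\sigma$ be the leading term of $v_\sigma$. Applying $B$ to the leading term of $Dv_\sigma$, as given by (2), we obtain

$$2B(e_\sigma)=B(\sigma a)-B(a).$$

The right side belongs to $2\mathbf Z$ by hypothesis. Thus $B(e_\sigma)\in\mathbf Z$, and $\gamma(e_\sigma)\in F^\times$ by (3). The quotient $u_\sigma/\gamma(e_\sigma)$ is a product of values of the $\eta_q$, and these lie in $F^\times$. The claim follows.

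For $\sigma,\sigma'\in G_M$, the chain

$$v_{\sigma\sigma'}-v_\sigma-\sigma v_{\sigma'}$$

is a cycle of $\mathcal C'(M)$, and hence a boundary by Lemma 2.2.2. By Proposition 4.1.2(II),

$$u_{\sigma\sigma'}=u_\sigma\cdot\sigma u_{\sigma'}.$$

By Hilbert's Theorem 90 for $F/\mathbf Q$, there exists $\lambda\in F^\times$ such that $u_\sigma=\sigma\lambda/\lambda$ for all $\sigma$. By (5), the number $\gamma(a)/\lambda^2\in F^\times$ is fixed by $G_M$ and hence is rational. Every rational number is a square in some cyclotomic field, so the same is true of $\gamma(a)$. ⋄

## 4.3 Annihilation of the class group

**Theorem 4.3.1** *The ideal $S^\epsilon$ annihilates the class group of $K$. More precisely, for every $y\in S^\epsilon$ and every fractional ideal $\mathfrak a$ of $K$, the ideal $\mathfrak a^y$ has a generator all of whose conjugates have absolute value 1.*

**Proof** Write $y=\frac12\theta(a)$ with $a\in\mathcal A(m)$ odd in $U$, and take $M$ as in Theorem 4.2.1. By Lemma 2.4.1 we can write $\mathfrak a=(\alpha)\mathfrak p$, where $\alpha\in K^\times$ and $\mathfrak p$ lies above a prime $p\equiv1\bmod2M$. With $\beta$ as in Theorem 4.2.1, we have

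$$\mathfrak a^y=(\alpha^y\beta).$$

The conjugates of $\beta$ have absolute value 1 by (G2). So do those of $\alpha^y$, because $(1+c)y=0$. ⋄

# 5 The index of $S^\epsilon$

## 5.1 Comparison of $S$ and $S^\epsilon$

Let $H^\circ\subseteq H(U(m))$ be the subgroup corresponding under Proposition 2.2.1 to the summands with $d\mid m$ and $\omega(d)\geq3$ odd. By Lemma 3.1.1, if $a\in\mathcal A(m)$ is odd in $U$, then the class of $a$ belongs to $H^\circ$ if and only if $\sin a\in\mathbf Q$.

**Theorem 5.1.1** *There exists an isomorphism $S^\epsilon/S\to H^\circ$ which, for all $a\in\mathcal A(m)$ odd in $U$ with $\theta(a)\in2R$, sends $\frac12\theta(a)$ to the class of $a$. In particular, $S^\epsilon/S$ is a vector space over $\mathbf Z/2\mathbf Z$ of dimension $2^{r-1}-r$.*

**Proof** Put

$$Z:=\{a\in U(m)^-\mid\theta(a)\in2R\}.$$

By definition $\frac12\theta$ maps $Z$ onto $S^\epsilon/S$. By Proposition 3.2.1(I), passage to classes maps $Z$ into $H^\circ$. We show that the second map is onto, and that the two maps have the same kernel.

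Let $a\in\mathcal A(m)$ represent a class in $H^\circ$, and put $w:=\mathrm{lcm}(2,m)$. Taking $t=1+w$ in Lemma 3.1.3, we find that $\frac12B(a)\in\frac1w\mathbf Z$. Since $m\not\equiv2\bmod4$, the number $B[\frac1m]=\frac1m-\frac12$ generates $\frac1w\mathbf Z/\mathbf Z$. Hence for a suitable integer $j$, the element

$$a':=a+j(1-c)\left[\tfrac1m\right]$$

satisfies $B(a')\in2\mathbf Z$. It has the same class and the same sine monomial as $a$. By Proposition 3.2.1(I) its image in $U(m)$ belongs to $Z$. This proves surjectivity.

The group $U(m)^-$ is free of rank $\frac12|G_m|$. Its image under $\theta$ contains $2S$, which has the same rank by (1). Therefore $\theta$ is injective on $U(m)^-$. It follows that for $a\in Z$ and $e\in U(m)$,

$$\tfrac12\theta(a)=\theta(e)\iff a=(1-c)e.$$

Thus $\frac12\theta(a)\in S$ if and only if the class of $a$ vanishes.

Finally, a set of $r$ elements has $2^{r-1}$ subsets of odd cardinality, of which $r$ are singletons. ⋄

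## 5.2 The class number formula

**Theorem 5.2.1** *With $b$ as in (1), one has $[R^-:S^\epsilon]=2^{-b}h^-$. Consequently*

$$h=[E^+:C^+]\cdot[R^-:S^\epsilon].$$

**Proof** For all $r\ge1$ the exponents in (1) satisfy $b+s=2^{r-1}-r$. By Theorem 5.1.1 we therefore have $[S^\epsilon:S]=2^{b+s}$, and both assertions follow from (1). ⋄

Thus the index of $S^\epsilon$ in $R^-$ equals $h^-$ for $r\le3$, and is a proper divisor of $h^-$ for $r\geq4$.

## 5.3 The case $m=105$

We close with an example. Write $(k)$ for the symbol $[k/105]$, and put

$$a:=(9)+(17)+(25)+(28)+(40)+(43)+(44)+(46)+(69)+(103)+(104)-(3).$$

Up to replacing some symbols $(k)$ by $(105-k)$, the equation $\sin a=1$ is Ennola's relation of level 105 [6]. The signed sum of the numerators is 525 and the sum of the coefficients is 10, so $B(a)=0$. By Proposition 3.2.1 and Theorem 4.3.1, the element $\frac12\theta(a)$ is integral and annihilates the class group of $\mathbf Q(\zeta_{105})$.

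One can see directly that $\frac12\theta(a)\notin S$. Consider the sum modulo 2 of the coefficients of those symbols $(k)$ for which $k^2\equiv1\bmod105$. Each defining relation of $U(105)$, and each element $(1-c)(k)$, involves either none or two of these symbols. The sum therefore depends only on the class in $H(U(105))$. For $a$ it equals 1, the only contribution coming from $(104)$. So the class of $a$ is nonzero, and Theorem 5.1.1 applies.

By Proposition 2.2.1(III) this class remains nonzero at every higher level. The same twelve-term relation thus gives an annihilator outside the Stickelberger ideal for every cyclotomic field containing $\zeta_{105}$.
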